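# The Costantino–Geer–Patureau-Mirand conjecture and its extension to all simple Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Costantino, Geer and Patureau-Mirand conjectured that their non-semisimple $\mathfrak{sl}_2$ invariant $\mathsf N^0(M,T,\omega)$ equals $|H_1(M)|$ times the refined Witten–Reshetikhin–Turaev (WRT) invariant. We prove this in full. We extend it to every simple Lie algebra, where the factor becomes $|H_1(M)|^n$ with $n$ the number of positive roots. The same formula follows for the Hennings invariants of small quantum groups. When $b_1(M)=1$, we recover the WRT invariant from the leading pole of the invariant $\mathsf N$.

## 1. Introduction

All 3-manifolds are closed, connected and oriented. We write $|H_1(M)|$ for the order of $H_1(M;\mathbb Z)$, taken to be $0$ if the group is infinite.

Costantino, Geer and Patureau-Mirand [CGP1] used unrolled quantum groups to define invariants $\mathsf N$ and $\mathsf N^0$ of triples $(M,T,\omega)$. Here $T\subset M$ is a colored ribbon graph and $\omega$ is a compatible cohomology class on $M\setminus T$. For $\mathfrak{sl}_2$, $q=e^{\pi i/r}$, $4\nmid r$, and $\omega$ with values in $\mathbb Z/2\mathbb Z$, they conjectured [CGP2, Conjecture 1] that

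$$\mathsf N^0(M,T,\omega)=|H_1(M)|\;\mathrm{WRT}(M,T,\omega).\tag{1}$$

### Previous results

The best earlier results known to me are the following.

* [CGP2] proves (1) when $b_1(M)>0$, where both sides vanish. It also proves (1) when $T=\emptyset$ and $M$ is a connected sum of integral surgeries on knots in $S^3$.
* Chen, Kuppum and Srinivasan [CKS] proved that the $\mathfrak{sl}_2$ Hennings invariant at a root of odd order is $|H_1(M)|$ times the $SO(3)$ WRT invariant. Chen, Yu and Zhang [CYZ] proved an analogue for the unrefined $SU(2)$ invariant.
* De Renzi, Geer and Patureau-Mirand [DGP] identified $\mathsf N$ with the renormalized Hennings invariant when $\omega=0$ and $q$ has odd order. Together with [CKS], this gives the analogue of (1) for $\mathfrak{sl}_2$ at roots of odd order, with $T=\emptyset$ and $\omega=0$.
* In higher rank, Cheong, Doser, Gray and Sawin [CDGS] proved that the Hennings and WRT invariants agree on *integral* homology spheres. They remarked that the rank one formula is unlikely to hold for rational homology spheres, and left the relation open.
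* Beliakova and Hikami [BH] compared $\mathsf N$ with WRT for $0$-surgeries on certain knots in $S^3$. See also [CGuP].

### New results

Let $\mathfrak g$ be a simple complex Lie algebra with $n$ positive roots, Coxeter number $h$, Weyl group $W$, and root and weight lattices $Q\subset P\subset\mathfrak h^*$. Normalize the invariant form by $(\alpha,\alpha)=2$ for short roots. Put $q^x=e^{2\pi i x/\ell}$, and let $r=\ell/\gcd(\ell,2)$ be the order of $q^2$. Throughout we assume:

> $r\ge h$, and $r$ is prime to $(\alpha,\alpha)/2$ for every root $\alpha$.

The first condition says that the alcove used to define WRT is non-empty. The second is vacuous in types $A,D,E$. The setting of (1) is $\mathfrak g=\mathfrak{sl}_2$, $\ell=2r$.

The class $\omega$ takes values in $\mathfrak h^*/Q$. We call it *integral* if it takes values in $P/Q$. The invariants are recalled in §2. They are defined when certain normalizing constants $\Delta_\pm$ are non-zero, which we assume in Theorems A and C.

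**Theorem A.** *For every compatible triple $(M,T,\omega)$ with $\omega$ integral,*
$$\mathsf N^0(M,T,\omega)=|H_1(M)|^{\,n}\;\mathrm{WRT}(M,T,\omega).$$
*In particular, conjecture (1) holds for all $r\notin4\mathbb Z$ and all $M$, $T$, $\omega$.*

For example, for $\mathfrak{sl}_3$ and $\ell=3$ one gets $\mathsf N^0(M,\emptyset,0)=|H_1(M)|^3$.

**Corollary B.** *Let $\ell$ be odd and prime to $|P/Q|$. Let $\psi$ be the Hennings invariant of the small quantum group $u_q(\mathfrak g)$, with $\psi(S^3)=1$. Let $\tau^{P\mathfrak g}(M)=\mathrm{WRT}(M,\emptyset,0)$ be the projective WRT invariant [Le]. Then for every $M$,*
$$\psi(M)=|H_1(M)|^{\,n}\,\tau^{P\mathfrak g}(M).$$

When $b_1(M)>0$, Theorem A gives no information about WRT. For $b_1(M)=1$ we recover it as follows. Let $\rho$ be half the sum of the positive roots, and put
$$\delta(x)=\prod_{\alpha>0}\big(q^{(x,\alpha)}-q^{-(x,\alpha)}\big).$$

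**Theorem C.** *Let $(M,T,\omega)$ be a compatible triple with $\omega$ integral and $b_1(M)=1$. Let $\eta$ generate $H^1(M;\mathbb Z)$. As $\varepsilon\to0$ in $\mathfrak h^*$ off the root hyperplanes,*
$$\delta(r\varepsilon)^2\,\mathsf N(M,T,\omega+\varepsilon\eta)\longrightarrow |W|\,r^{2n}\,\delta(\rho)^2\,|\mathrm{Tors}\,H_1(M)|^{\,n}\;\mathrm{WRT}(M,T,\omega).$$

For $\mathfrak{sl}_2$ with $4\mid r$, the class $\omega$ must be replaced by a spin structure. A relation between $\mathsf N^0$ and the spin WRT invariant was suggested in [BCGP]. We prove that (1) holds there too (Corollary D in §6).

### Method

All these results come from one identity between link invariants, Theorem 5.1. Its proof has three steps.

1. We extend the Reshetikhin–Turaev functor to tangles containing surgery components of non-generic degree (§3).
2. We replace one surgery component by its semisimple counterpart. This costs the $n$-th power of its rational self-linking number in the manifold defined by the other components (§4).
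3. Induction gives the identity for positive definite linking matrices. Polynomiality in the framings then gives it in general (§5).

Step 2 builds on the computation for knots in $S^3$ in [CGP2]. From it I take the use of cabling, of continuity in the color, and of quasi-periodicity.

## 2. Setting

### 2.1 The Weyl denominator

We have $(P,Q)\subset\mathbb Z$ and $q^r=\pm1$. Hence $\varsigma(\lambda)=q^{2r(\rho,\lambda)}$ defines a character $\varsigma:P/Q\to\{\pm1\}$. For $\lambda\in P$,

$$\delta(x)=\sum_{w\in W}\operatorname{sgn}(w)\,q^{2(w\rho,x)},\qquad \delta(-x)=(-1)^n\delta(x),\qquad \delta(x+r\lambda)=\varsigma(\lambda)\delta(x).\tag{2}$$

Let $A=\{\gamma\in P: 0<(\gamma,\alpha^\vee)<r\text{ for all }\alpha>0\}$. It contains $\rho$, because $r\geq h$.

For $\gamma\in P$, we have $\delta(\gamma)\neq0$ exactly when no $(\gamma,\alpha^\vee)$ is divisible by $r$. The group $W\ltimes rQ$ acts simply transitively on alcoves. So for each coset $\Lambda$ of $Q$ in $P$, the map $(w,\gamma)\mapsto w\gamma$ is a bijection

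$$W\times(A\cap\Lambda)\longrightarrow\{\gamma\in\Lambda/rQ:\ \delta(\gamma)\ne0\}.\tag{3}$$

We put
$$\kappa=\varsigma(\rho)\,(-r)^n\,\delta(\rho)\neq0 .$$

### 2.2 Weight modules

Let $\mathcal C$ be the category of finite-dimensional weight modules over the unrolled quantum group of $\mathfrak g$, with $E_\alpha^r=F_\alpha^r=0$ for all positive roots $\alpha$. It is graded by the weights modulo $Q$, so that $\mathcal C=\bigoplus_{g\in G}\mathcal C_g$ with $G=\mathfrak h^*/Q$.

A degree $\mu+Q$ is *integral* if $\mu\in P$, and *generic* if $\delta(r\mu)\ne0$. Adding an integral degree preserves genericity.

We use the following standard facts. For (C1)–(C4), see [CGP1, CGP3] for $\mathfrak{sl}_2$, [GP1, GP2, CGP1, DGP] for odd $\ell$, and [Ru] for general $\ell$. For (C5), see [AP].

**(C1)** $\mathcal C$ is a ribbon category with pivot $K_{2\rho}^{1-r}$. Its $R$-matrix is the truncated quasi-$R$-matrix times the operator acting by $q^{(\lambda,\mu)}$ on vectors of weights $\lambda,\mu$. The twist $\theta$ acts on a highest weight module of weight $\lambda$ by $q^{(\lambda,\lambda+2(1-r)\rho)}$.

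**(C2)** Let $Z_\gamma$ be the Verma module in $\mathcal C$ of highest weight $\gamma-\rho$. It has a PBW basis of $r^n$ elements, in which the generators act by matrices holomorphic in $\gamma$. Its endomorphisms are scalars. Summing over its weights $\nu$ with multiplicity,
$$\chi_\gamma(x):=\sum_\nu q^{2(\nu,x)}=q^{2(\gamma-r\rho,x)}\,\frac{\delta(rx)}{\delta(x)}.\tag{4}$$

**(C3)** For generic $g$, the category $\mathcal C_g$ is semisimple. Its simple objects are the $Z_\gamma$ of degree $g$, and they are projective.

**(C4)** There is a modified trace $\mathsf t$ on endomorphisms of projective objects. It is cyclic and is preserved by left and right partial traces. We normalize it so that, in generic degrees,
$$\mathsf d(\gamma):=\mathsf t(\mathrm{id}_{Z_\gamma})=r^n\,\frac{\delta(\gamma)}{\delta(r\gamma)}.$$
(Up to a constant, this formula follows from (4) by cutting a Hopf link at either component.) The function $\mathsf d$ is $rQ$-periodic and is non-zero in generic degrees.

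**(C5)** For $\gamma\in A$, the simple quotient $S_\gamma$ of $Z_\gamma$ has the Weyl character. Hence $\dim_qS_\gamma=\pm\,\delta(\gamma)/\delta(\rho)$.

Let $F$ be the Reshetikhin–Turaev functor of $\mathcal C$. All colors are homogeneous, and coupons preserve the total degree. The degrees therefore make a ribbon graph into a $G$-valued 1-cycle, relative to its endpoints. For an oriented knot $k$ disjoint from the graph, let $\operatorname{lk}(k)\in G$ be its linking number with this cycle.

For $t\in rQ$, let $\sigma_t$ be the one-dimensional module of weight $t$. Then $Z_\gamma\otimes\sigma_t\cong Z_{\gamma+t}$. By (C1), $\sigma_t$ has quantum dimension $1$, trivial twist and trivial self-braiding. Its double braiding with an object of degree $x$ is $q^{2(t,x)}$. Lifting a $\sigma_t$-colored strand above the rest of a diagram gives the following rule.

**(R)** Adding a $\sigma_t$-colored knot $k$ to a graph multiplies $F$ by $q^{2(t,\operatorname{lk}k)}$. The same holds for a $\sigma_t$-colored parallel of an open strand, with $\operatorname{lk}$ computed after closing that strand. The factor is $1$ if $\operatorname{lk}k$ is integral.

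### 2.3 The invariants

The Kirby colors are
$$\Omega_g=\sum_{\gamma\in(\rho+g)/rQ}\mathsf d(\gamma)\,Z_\gamma\quad(g\text{ generic}),\qquad \Omega^{RT}_g=\sum_{\gamma\in A\cap(\rho+g)}\dim_q(S_\gamma)\,S_\gamma\quad(g\text{ integral}).$$
The first sum runs over any set of representatives. For a framed oriented link $L=L_1\cup\dots\cup L_m$ and $g=(g_1,\dots,g_m)$, we write $L(\Omega_g)$ or $L(\Omega_g^{RT})$ when each $L_i$ carries the Kirby color of degree $g_i$.

To *slide* an edge of degree $x$ over $L_i$ means to band-sum it with a coherently oriented framing parallel of $L_i$, and to replace $g_i$ by $g_i-x$.

Let $U_\pm$ be the $\pm1$-framed unknot, and put $\Delta^{RT}_\pm=F(U_\pm(\Omega_0^{RT}))$. Next, slide a vertical strand colored by a simple module $X$ of generic degree $x$ over $U_\pm$, and color $U_\pm$ by $\Omega_{-x}$. The value of $F$ is $\Delta_\pm\,\mathrm{id}_X$, and this defines $\Delta_\pm$.

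A triple $(M,T,\omega)$ with $\omega\in H^1(M\setminus T;G)$ is *compatible* if $\omega$ sends the meridian of each edge of $T$ to the degree of that edge. Choose a surgery presentation $L\cup T\subset S^3$, and let $g_i$ be the value of $\omega$ on the meridian of $L_i$. Let $B$ be the linking matrix of $L$, with $b_+$ positive and $b_-$ negative eigenvalues.

For integral $\omega$, set
$$\mathrm{WRT}(M,T,\omega)=\frac{F(L(\Omega^{RT}_g)\cup T)}{(\Delta_+^{RT})^{b_+}(\Delta_-^{RT})^{b_-}}.$$
This is the refined WRT invariant [KM, Bl, CGP2]. We allow arbitrary colors of integral degree on $T$. Our proofs apply to every surgery presentation and do not use the invariance of this expression.

If all $g_i$ are generic, the presentation is called *computable*, and
$$\mathsf N(M,T,\omega)=\frac{F'(L(\Omega_g)\cup T)}{\Delta_+^{b_+}\Delta_-^{b_-}}.$$
Here $F'$ is obtained by cutting a projective edge, applying $F$, and taking $\mathsf t$.

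For any compatible triple, let $o_\xi$ be a split unknot colored by a module $Z_\xi$ of generic degree, and extend $\omega$ compatibly. Then
$$\mathsf N^0(M,T,\omega)=\mathsf N(M,T\sqcup o_\xi,\omega)/\mathsf d(\xi).$$
The general construction of [CGP1] shows that $\mathsf N$ and $\mathsf N^0$ are topological invariants.

For $\mathfrak{sl}_2$ and $\ell=2r$ these are the definitions of [CGP2]. The module $V_x$ of that paper is $Z_{(x+r)\rho}$, and $\kappa=r(q-q^{-1})$.

## 3. Surgery components of arbitrary degree

A *diagram* $\Gamma=(L,g,T)$ consists of a colored ribbon graph $T\subset\mathbb R^2\times[0,1]$, possibly with endpoints, and a disjoint framed oriented link $L$ with degrees $g_i\in G$.

Let $\lambda_i$ be the framing parallel of $L_i$. We call $\Gamma$ *balanced* if every $\operatorname{lk}(\lambda_i)$, computed with respect to $L\cup T$, is integral. Sliding an edge of $T$ over a component of $L$ does not change any $\operatorname{lk}(\lambda_i)$.

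If $\Gamma$ is balanced and all $g_i$ are generic, put $F(\Gamma)=F(L(\Omega_g)\cup T)$. By (R), this does not depend on the representatives in the Kirby colors.

The next lemma is [CGP1, Lemma 5.9]. We repeat the argument because we need it for open graphs, and with $\operatorname{lk}(\lambda_i)$ integral rather than zero.

**Lemma 3.1.** *Suppose two balanced diagrams differ by sliding an edge of $T$ over some $L_i$, and all components of $L$ have generic degree in both. Then $F$ takes the same value on them.*

*Proof.* Let the edge have color $X$ of degree $x$. Let $Z_\mu$ and $Z_\gamma$ run over the simple modules of degrees $g_i-x$ and $g_i$ respectively.

For each pair $(\mu,\gamma)$, choose bases $\iota_a$ of $\operatorname{Hom}(Z_\gamma,X\otimes Z_\mu)$ and $\pi_a$ of $\operatorname{Hom}(X\otimes Z_\mu,Z_\gamma)$ that are dual for the pairing $\mathsf t(\pi\iota)$. Bending the $X$-legs gives bases
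$$\iota'_a:X^*\otimes Z_\gamma\to Z_\mu,\qquad \pi'_a:Z_\mu\to X^*\otimes Z_\gamma .$$
These are again dual, since $\mathsf t(\iota'_a\pi'_b)=\mathsf t(\iota_a\pi_b)=\mathsf t(\pi_b\iota_a)$ by (C4). By semisimplicity,
$$\mathrm{id}_{X\otimes Z_\mu}=\sum_{\gamma,a}\mathsf d(\gamma)\,\iota_a\pi_a,\qquad \mathrm{id}_{X^*\otimes Z_\gamma}=\sum_{\mu,a}\mathsf d(\mu)\,\pi'_a\iota'_a.\tag{5}$$

In the diagram before the slide, color $L_i$ by $Z_\gamma$ and pull the edge along the band until it lies next to $L_i$. Insert $\sum_a\pi'_a\iota'_a$ there, and let $\Theta(\mu,\gamma)$ be the resulting value of $F$.

By the second identity in (5), the value before the slide is
$$\sum\mathsf d(\mu)\,\mathsf d(\gamma)\,\Theta(\mu,\gamma),$$
summed over all $\mu$ and over representatives $\gamma$ modulo $rQ$. In the diagram after the slide, insert the first identity in (5) and stretch the $Z_\gamma$-colored edge around $L_i$. This gives the same expression, now summed over all $\gamma$ and over representatives $\mu$. Both sums have finitely many non-zero terms.

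For $t\in rQ$, the maps $\iota_a\otimes\mathrm{id}_{\sigma_t}$ and $\pi_a\otimes\mathrm{id}_{\sigma_t}$ are dual bases for $(\mu+t,\gamma+t)$. Using them amounts to adding a $\sigma_t$-colored parallel of $L_i$. So $\Theta(\mu+t,\gamma+t)=\Theta(\mu,\gamma)$ by (R). Both values are therefore the sum over all pairs $(\mu,\gamma)$ modulo simultaneous translation by $rQ$. ∎

Let $\Gamma$ be any balanced diagram. Let $X\ne0$ have degree $x$, with all $g_i-x$ generic. Put a vertical $X$-colored strand to the left of $\Gamma$ and slide it once over every $L_i$, using any bands. Call the result $X\triangleright\Gamma$. Define $\Gamma\triangleleft X$ in the same way, with the strand on the right.

**Lemma 3.2.** *For each balanced diagram $\Gamma$ there is a morphism $\widehat F(\Gamma)$ of $\mathcal C$, with the same source and target as $F(T)$, having the following properties.*

*(a) $F(X\triangleright\Gamma)=\mathrm{id}_X\otimes\widehat F(\Gamma)$ for every choice of $X$ and of the bands.*

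*(b) $\widehat F$ is invariant under isotopy and under sliding edges of $T$ over components of $L$. It obeys the usual rules for coupons and cabling in $T$, for adding a strand on the right, and for closing the rightmost strand.*

*(c) If $g_i$ is generic, then $\widehat F$ is unchanged when $L_i$ is moved from $L$ to $T$ and colored by $\Omega_{g_i}$. If $L=\emptyset$, then $\widehat F=F$.*

*Proof.* Slides of two different edges over $L_i$ commute. Indeed, the two parallels can be taken on opposite sides of $L_i$, and the bands can be made disjoint.

Given $X\triangleright\Gamma$, choose $\Gamma\triangleleft Y$, where $Y$ has degree $y$ and all $g_i-x-y$ are generic too. Slide both strands over every $L_i$. Applying Lemma 3.1 in the two possible orders gives
$$F(X\triangleright\Gamma)\otimes\mathrm{id}_Y=F(X\triangleright\Gamma\triangleleft Y)=\mathrm{id}_X\otimes F(\Gamma\triangleleft Y).$$
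This is an equality of linear maps. So there is a unique linear map $e$ with
$$F(X\triangleright\Gamma)=\mathrm{id}_X\otimes e,\qquad F(\Gamma\triangleleft Y)=e\otimes\mathrm{id}_Y .$$
Any two choices on the left can be compared with one common choice on the right. Hence $e$ is independent of all choices.

The map $e\circ(\mathrm{ev}_X\otimes\mathrm{id})=(\mathrm{ev}_X\otimes\mathrm{id})\circ(\mathrm{id}_{X^*}\otimes\mathrm{id}_X\otimes e)$ is a module map, and $\mathrm{ev}_X\otimes\mathrm{id}$ is a surjective module map. So $e$ is a module map. Put $\widehat F(\Gamma)=e$. This proves (a).

Isotopy invariance and the rules in (b) hold for $F(X\triangleright\Gamma)$, hence for $\widehat F$. For a slide, choose $X$ so that the degrees of $L$ in $X\triangleright\Gamma$ are generic both before and after the slide, and apply Lemma 3.1.

For (c), use Lemma 3.1 to undo the slide of $X$ over $L_i$. ∎

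Call a diagram *integral* if $T$ has no endpoints and all degrees of $L$ and $T$ are integral. Such a diagram is balanced, and $\widehat F$ of it is a number.

Suppose an integral diagram presents $(M,T,\omega)$. Sliding $o_\xi$ over every $L_i$ gives a computable presentation, and cutting $o_\xi$ then gives $Z_\xi\triangleright\Gamma$. By Lemma 3.2(a),

$$\mathsf N^0(M,T,\omega)=\frac{\widehat F(L,g,T)}{\Delta_+^{b_+}\Delta_-^{b_-}},\qquad \Delta_\pm=\widehat F(U_\pm,0,\emptyset).\tag{6}$$

## 4. Replacing one surgery component

Let $(L,g,T)$ be an integral diagram with $m\ge1$. Write $L=L'\cup K$ with $K=L_m$, and $g'=(g_1,\dots,g_{m-1})$. Let $B'$ be the linking matrix of $L'$. In this section we assume $\det B'\ne0$, where the empty determinant is $1$.

There is a unique $u\in\mathbb Q^m$ with $u_m=1$ such that $Bu$ has the form $(0,\dots,0,f)^{\mathsf T}$. By Cramer's rule,
$$f=\det B/\det B'.$$
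For $\varepsilon\in\mathfrak h^*$, replace each $g_i$ by $g_i+u_i\varepsilon$. This leaves $\operatorname{lk}(\lambda_i)$ unchanged for $i<m$, and adds $f\varepsilon$ to $\operatorname{lk}(\lambda_m)$.

Present $L\cup T$ as the right closure of a graph with one open strand $K^\circ$, which closes up to $K$. For $V\in\mathcal C_{g_m+\varepsilon}$, put
$$z^\varepsilon_V=\widehat F\big(L',\ (g_i+u_i\varepsilon)_{i<m},\ T\cup K^\circ(V)\big)\in\operatorname{End}(V).$$
The diagram here is balanced, by the choice of $u$. A coupon can be moved along $K^\circ$, so $z^\varepsilon_V$ is natural in $V$.

Let $\Lambda=\rho+g_m\subset P$. For $\gamma\in\Lambda$, let $\zeta_\gamma(\varepsilon)$ be the scalar by which $z^\varepsilon$ acts on $Z_{\gamma+\varepsilon}$. Put
$$C=\sum_{\gamma\in A\cap\Lambda}\delta(\gamma)^2\,\zeta_\gamma(0).$$

**Lemma 4.1.**

*(a) If $X\otimes Z_\mu$ has degree $g_m$, then the matrix of $z^\varepsilon_{X\otimes Z_{\mu+\varepsilon}}$ is holomorphic near $\varepsilon=0$. In particular, so is each $\zeta_\gamma$.*

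*(b) $\zeta_{\gamma+t}(\varepsilon)=q^{2f(t,\varepsilon)}\zeta_\gamma(\varepsilon)$ for $t\in rQ$.*

*(c) $\gamma\mapsto\zeta_\gamma(0)$ is a $W$-invariant function on $\Lambda/rQ$. Consequently $\sum_{\gamma\in\Lambda/rQ}\delta(\gamma)^2\zeta_\gamma(0)=|W|\,C$.*

*(d) $\widehat F\big(L',g',T\cup K(\Omega^{RT}_{g_m})\big)=C/\delta(\rho)^2$.*

*Proof.* (a) Compute $z^\varepsilon$ by Lemma 3.2(a), using one fixed auxiliary strand of generic degree. The Kirby color of $L_i$ can be taken to be $\sum_\beta\mathsf d(\beta+u_i\varepsilon)Z_{\beta+u_i\varepsilon}$, where $\beta$ runs over a fixed finite set of weights of generic degree. The coefficients are holomorphic near $0$. The strands whose colors vary carry no coupons. Their braidings and dualities are holomorphic by (C1) and (C2).

(b) We have $Z_{\gamma+t+\varepsilon}\cong Z_{\gamma+\varepsilon}\otimes\sigma_t$. The linking number of the parallel of $K$ is $f\varepsilon$ plus an integral degree, and the slides of the auxiliary strand do not change it. Apply (R).

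(c) Periodicity is (b) at $\varepsilon=0$. Let $\alpha_j$ be a simple root, and let $k\in\{0,\dots,r-1\}$ be congruent to $(\gamma,\alpha_j^\vee)$ modulo $r$. Let $v$ be the highest weight vector of $Z_\gamma$.

The vector $F_j^kv$ is non-zero. It is killed by every $E_i$, because for $k\geq1$
$$E_jF_j^kv=[k]_j\,[(\gamma,\alpha_j^\vee)-k]_j\,F_j^{k-1}v=0,$$
where $[\,\cdot\,]_j$ is the quantum integer for $\alpha_j$. So there is a non-zero morphism $Z_{\gamma-k\alpha_j}\to Z_\gamma$. Naturality gives $\zeta_{\gamma-k\alpha_j}(0)=\zeta_\gamma(0)$.

Since $\gamma-k\alpha_j\equiv s_j\gamma$ modulo $rQ$, this proves $W$-invariance. The formula for the sum follows from (3).

(d) For $\gamma\in A\cap\Lambda$, naturality for $Z_\gamma\twoheadrightarrow S_\gamma$ shows that $z^0$ acts on $S_\gamma$ by $\zeta_\gamma(0)$. Closing $K^\circ$ shows that the left side of (d) is $\sum_\gamma(\dim_qS_\gamma)^2\zeta_\gamma(0)$. Apply (C5). ∎

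**Proposition 4.2.** $\ \widehat F(L,g,T)=\kappa\,f^{\,n}\;\widehat F\big(L',g',T\cup K(\Omega^{RT}_{g_m})\big).$

*Proof.* Fix $X=Z_\xi$ of generic degree. Let $R$ be a set of representatives of $(\Lambda+\rho-\xi)/rQ$. Then $\sum_{\mu\in R}\mathsf d(\mu)Z_\mu$ is a Kirby color of degree $g_m-\deg X$.

**Step 1: cabling.** Put a vertical $X$-colored strand to the right of the closing arc of $K$. Slide it over $K$ along the evident planar band. The degree of $K$ becomes generic, so by Lemma 3.2(c) we may color $K$ by this Kirby color.

For each $\mu$, the resulting graph is the cable of $K^\circ$ with colors $X$ and $Z_\mu$, in which the $Z_\mu$-strand is closed. By Lemma 3.2(b),
$$\widehat F(L,g,T)\,\mathrm{id}_X=\sum_{\mu\in R}\mathsf d(\mu)\operatorname{ptr}_{Z_\mu}\big(z^0_{X\otimes Z_\mu}\big).$$

Define
$$\Sigma(\varepsilon)=\sum_{\mu\in R}\mathsf d(\mu)\,q^{-2f(\mu,\varepsilon)}\;\mathsf t\big(z^\varepsilon_{X\otimes Z_{\mu+\varepsilon}}\big).$$
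Each trace here is $\mathsf d(\xi)$ times the scalar given by the partial trace over $Z_{\mu+\varepsilon}$. So $\Sigma$ is holomorphic near $0$ by Lemma 4.1(a), and
$$\Sigma(0)=\mathsf d(\xi)\,\widehat F(L,g,T).\tag{7}$$

**Step 2: generic $\varepsilon$.** Let $\varepsilon$ be small with $\delta(r\varepsilon)\ne0$. By (C3) and a comparison of characters,
$$X\otimes Z_{\mu+\varepsilon}\cong\bigoplus_\nu Z_{\mu+\nu+\varepsilon},$$
where $\nu$ runs over the weights of $X$ with multiplicity.

Put $a_\gamma(\varepsilon)=q^{-2f(\gamma,\varepsilon)}\zeta_\gamma(\varepsilon)$. By Lemma 4.1(b), this is $rQ$-periodic in $\gamma$. For fixed $\nu$, the weight $\gamma=\mu+\nu$ runs over representatives of $\Lambda/rQ$. Since $\mathsf d$ is periodic too,
$$\Sigma(\varepsilon)=\sum_{\gamma\in\Lambda/rQ}\mathsf d(\gamma+\varepsilon)\,a_\gamma(\varepsilon)\sum_\nu\mathsf d(\gamma-\nu)\,q^{2f(\nu,\varepsilon)}.$$

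We have $\nu\in\xi-\rho+Q$. So (2) gives the denominators of the two modified dimensions:
$$\delta(r(\gamma+\varepsilon))=\varsigma(\gamma)\,\delta(r\varepsilon),\qquad \delta(r(\gamma-\nu))=\varsigma(\gamma)\varsigma(\rho)\,\delta(-r\xi).$$
Expand the numerator $\delta(\gamma-\nu)$ by (2) and sum over $\nu$. We obtain
$$\Sigma(\varepsilon)=\frac{\varsigma(\rho)\,r^{2n}}{\delta(-r\xi)}\sum_{\gamma\in\Lambda/rQ}\delta(\gamma+\varepsilon)\,a_\gamma(\varepsilon)\sum_{w\in W}\operatorname{sgn}(w)\,q^{2(w\rho,\gamma)}\,\frac{\chi_\xi(f\varepsilon-w\rho)}{\delta(r\varepsilon)}.\tag{8}$$

**Step 3: the limit.** Every term of (8) has a limit as $\varepsilon\to0$. Indeed, by (4) and (2),
$$\frac{\chi_\xi(f\varepsilon-w\rho)}{\delta(r\varepsilon)}=\frac{\varsigma(\rho)\,q^{2(\xi-r\rho,\,f\varepsilon-w\rho)}}{\delta(f\varepsilon-w\rho)}\cdot\frac{\delta(rf\varepsilon)}{\delta(r\varepsilon)}.$$
The last quotient is a product of $n$ factors, one for each positive root, and each tends to $f$. Also $q^{2r(\rho,w\rho)}=\varsigma(\rho)$ and $\delta(-w\rho)=\operatorname{sgn}(w)\delta(-\rho)\ne0$. So the expression tends to
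$$f^n\operatorname{sgn}(w)\,q^{-2(\xi,w\rho)}/\delta(-\rho).$$
Therefore
$$\Sigma(0)=\frac{\varsigma(\rho)\,r^{2n}f^n}{\delta(r\xi)\,\delta(\rho)}\sum_{w\in W}q^{-2(\xi,w\rho)}\,C_w,\qquad\text{where}\quad C_w=\sum_{\gamma\in\Lambda/rQ}\delta(\gamma)\,\zeta_\gamma(0)\,q^{2(w\rho,\gamma)}.$$

**Step 4: symmetrization.** Substituting $w\gamma$ for $\gamma$ and using Lemma 4.1(c) gives $C_w=\operatorname{sgn}(w)C_1$. Then
$$|W|\,C_1=\sum_w\operatorname{sgn}(w)\,C_w=\sum_{\gamma\in\Lambda/rQ}\delta(\gamma)^2\zeta_\gamma(0)=|W|\,C .$$
Hence $\sum_wq^{-2(\xi,w\rho)}C_w=\delta(-\xi)\,C$, and
$$\Sigma(0)=\frac{\varsigma(\rho)(-1)^n\,r^{2n}f^n\,\delta(\xi)}{\delta(r\xi)\,\delta(\rho)}\,C=\mathsf d(\xi)\,\kappa\,f^n\,\frac{C}{\delta(\rho)^2}.$$
Comparing with (7) and Lemma 4.1(d) completes the proof. ∎

## 5. The link identity and the main theorems

**Theorem 5.1.** *Let $(L,g,T)$ be any integral diagram, where $L$ has $m$ components and linking matrix $B$. Then*
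$$\widehat F(L,g,T)=\kappa^m\,(\det B)^n\;F\big(L(\Omega_g^{RT})\cup T\big).$$

Here we do not assume that $\Delta_\pm\neq0$, nor that $g$ comes from a cohomology class on the surgered manifold.

*Proof.* First suppose that $B$ is positive definite. We use induction on $m$, for all $T$ at once. The case $m=0$ is Lemma 3.2(c).

For $m\ge1$ the matrix $B'$ is positive definite, so Proposition 4.2 applies. Apply the induction hypothesis to $L'$ and each graph $T\cup K(S_\gamma)$. Since $f\det B'=\det B$, the formula follows.

Now let $B$ be arbitrary. Let $L^{(k)}$ be $L$ with every framing increased by $k$. The diagram $(L^{(k)},g,T)$ is integral and has linking matrix $B+kI$.

Fix $X$ of generic degree. For each term of the Kirby colors, the graph $X\triangleright(L^{(k)},g,T)$ is obtained from $X\triangleright(L,g,T)$ by inserting $\theta^k_{X\otimes Z_\mu}$ along each $L_i$, where $Z_\mu$ is the color of $L_i$. Only finitely many modules $X\otimes Z_\mu$ occur, and their weights lie in $P$. By (C1), applied to their composition factors, all eigenvalues of their twists are roots of unity.

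Choose $p\ge1$ such that $\theta^p$ is unipotent on these modules and is the identity on every $S_\gamma$ with $\gamma\in A$. The entries of the $j$-th power of a unipotent matrix are polynomials in $j$. So $\widehat F(L^{(pj)},g,T)$ is a polynomial in the integer $j\ge0$.

For large $j$ the matrix $B+pjI$ is positive definite. By the first case and the choice of $p$,
$$\widehat F(L^{(pj)},g,T)=\kappa^m\det(B+pjI)^n\;F\big(L(\Omega_g^{RT})\cup T\big)$$
for all large $j$. Both sides are polynomials in $j$, so they also agree at $j=0$. ∎

Applying the theorem to $U_\pm$ and using (6) gives
$$\Delta_\pm=(\pm1)^n\,\kappa\,\Delta_\pm^{RT}.\tag{9}$$
So $\mathsf N^0$ is defined exactly when WRT is. For $\mathfrak{sl}_2$ and $\ell=2r$, (9) reads $\Delta_\pm=\pm r(q-q^{-1})\Delta^{RT}_\pm$. This agrees with the Gauss sum computation in [CGP2].

**Proof of Theorem A.** By (6), (9) and Theorem 5.1,
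$$\mathsf N^0(M,T,\omega)=\kappa^{\,m-b_+-b_-}\,\big((-1)^{b_-}\det B\big)^n\;\mathrm{WRT}(M,T,\omega).$$
If $\det B=0$, this vanishes, and so does $|H_1(M)|$. Otherwise $m=b_++b_-$ and $(-1)^{b_-}\det B=|\det B|=|H_1(M)|$. ∎

**Proof of Theorem C.** Take any surgery presentation, and let $v_i$ be the value of $\eta$ on the meridian of $L_i$. The vector $v$ generates the kernel of $B$ on $\mathbb Z^m$. Reorder the components so that $v_m\neq0$, and put $D=|\mathrm{Tors}\,H_1(M)|$.

Over $\mathbb Z$, the matrix $B$ is congruent to $B_0\oplus(0)$, where $\det B_0=(-1)^{b_-}D$. So the adjugate of $B$ is $(-1)^{b_-}D\,vv^{\mathsf T}$. In particular,
$$\det B'=(-1)^{b_-}D\,v_m^2\ne0 .$$
Thus §4 applies, with $u=v/v_m$ and $f=0$.

Let $\varepsilon$ be small and off the root hyperplanes. The class $\omega+\varepsilon\eta$ gives $L_i$ the degree $g_i+v_i\varepsilon$, which is generic when $v_i\ne0$. Sliding $K=L_m$ over each component with $v_i=0$ produces a computable presentation. Compute $F'$ by cutting $K$. By Lemma 3.2(b) and (c), the cut graph evaluates to $z^{v_m\varepsilon}$. Hence
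$$\Delta_+^{b_+}\Delta_-^{b_-}\;\mathsf N(M,T,\omega+\varepsilon\eta)=\sum_{\gamma\in\Lambda/rQ}\mathsf d(\gamma+v_m\varepsilon)^2\,\zeta_\gamma(v_m\varepsilon).$$

Multiply by $\delta(r\varepsilon)^2$ and let $\varepsilon\to0$. We have
$$\delta(r\varepsilon)^2\,\mathsf d(\gamma+v_m\varepsilon)^2\longrightarrow v_m^{-2n}\,r^{2n}\,\delta(\gamma)^2 .$$
By Lemma 4.1(a), (c) and (d), and then Theorem 5.1 for $L'$, the right side tends to
$$\begin{aligned}v_m^{-2n}\,r^{2n}\,|W|\,C&=v_m^{-2n}\,|W|\,\kappa^2\;\widehat F\big(L',g',T\cup K(\Omega^{RT}_{g_m})\big)\\&=|W|\,\kappa^{m+1}(-1)^{nb_-}D^n\;F\big(L(\Omega_g^{RT})\cup T\big).\end{aligned}$$

Since $b_++b_-=m-1$, equation (9) gives
$$\Delta_+^{b_+}\Delta_-^{b_-}=\kappa^{m-1}(-1)^{nb_-}(\Delta_+^{RT})^{b_+}(\Delta_-^{RT})^{b_-}.$$
Dividing, the limit in Theorem C is $|W|\,\kappa^2D^n\,\mathrm{WRT}(M,T,\omega)$. Finally, $\kappa^2=r^{2n}\delta(\rho)^2$. ∎

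## 6. Hennings invariants and spin invariants

**Proof of Corollary B.** We use two results of [DGP] for odd $\ell$. The first is that $\Delta_+\Delta_-\neq0$. The second concerns a graph $T\subset M$ whose colors have degree $0$ and which has a projective edge. It says that $\mathsf N(M,T,0)$ equals the renormalized Hennings invariant $\mathrm H'(M,T)$ of $u_q(\mathfrak g)$.

The normalizations in [DGP] differ from ours by non-zero factors depending only on $b_1(M)$. We write $\doteq$ for equality up to such a factor.

Let $o\subset M$ be an unknot in a ball, colored by the Steinberg module $Z_{r\rho}$. This module is simple and projective, has degree $0$, and has non-zero modified dimension. Since $o$ is split from the surgery link, the definition of $\mathrm H'$ gives $\mathrm H'(M,o)\doteq\psi(M)$. The connected sum formula of [CGP1] gives
$$\mathsf N(M,o,0)=\mathsf N^0(M,\emptyset,0)\;\mathsf N(S^3,o,0).$$
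So $\psi(M)\doteq\mathsf N^0(M,\emptyset,0)$.

For $b_1(M)=0$ the factor is $1$, since both invariants equal $1$ on $S^3$. For $b_1(M)>0$ both vanish, since $\mathsf N^0$ does. Now apply Theorem A. ∎

Finally, let $\mathfrak g=\mathfrak{sl}_2$ and $\ell=2r$ with $4\mid r$. Here $\Delta_\pm=0$, and [BCGP] modifies the definitions of $\mathsf N$ and $\mathsf N^0$ in three ways.

* The degrees $g_i$ encode a generalized spin structure instead of a cohomology class. For an ordinary spin structure $\mathfrak s$ on $M\setminus T$, they lie in $P/Q=\mathbb Z/2\mathbb Z$.
* The Kirby colors may be taken to be $\tfrac12\Omega_g$.
* The normalizing constants come from $U_\pm$ with degree $\bar1$. In our notation they are $\tfrac12\widehat F(U_\pm,\bar1,\emptyset)$, and they are non-zero.

The spin WRT invariant [KM, Bl] is given by the formula in §2.3, with $\Delta^{RT}_\pm$ replaced by $F(U_\pm(\Omega^{RT}_{\bar1}))$.

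**Corollary D.** *Let $4\mid r$. For every colored link $T\subset M$ and every compatible spin structure $\mathfrak s$ on $M\setminus T$,*
$$\mathsf N^0(M,T,\mathfrak s)=|H_1(M)|\;\mathrm{WRT}(M,T,\mathfrak s).$$

*Proof.* As in (6),
$$\mathsf N^0(M,T,\mathfrak s)=\frac{2^{-b_1(M)}\,\widehat F(L,g,T)}{\widehat F(U_+,\bar1,\emptyset)^{b_+}\;\widehat F(U_-,\bar1,\emptyset)^{b_-}}.$$
All three diagrams are integral, so Theorem 5.1 applies to each of them with $n=1$. Conclude as in the proof of Theorem A. ∎

## References

[AP] H. H. Andersen, J. Paradowski, *Fusion categories arising from semisimple Lie algebras*, Comm. Math. Phys. 169 (1995).

[BH] A. Beliakova, K. Hikami, *Non-semisimple invariants and Habiro's series*, arXiv:2009.13285.

[Bl] C. Blanchet, *Invariants on three-manifolds with spin structure*, Comment. Math. Helv. 67 (1992).

[BCGP] C. Blanchet, F. Costantino, N. Geer, B. Patureau-Mirand, *Non semi-simple sl(2) quantum invariants, spin case*, arXiv:1405.3490.

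[CKS] Q. Chen, S. Kuppum, P. Srinivasan, *On the relation between the WRT invariant and the Hennings invariant*, arXiv:0709.2318.

[CYZ] Q. Chen, C.-C. Yu, Y. Zhang, *Quantum invariants of 3-manifolds associated to restricted quantum groups*, arXiv:1002.3835.

[CDGS] W. Cheong, A. Doser, M. Gray, S. F. Sawin, *Relationship of the Hennings and Chern–Simons invariants for higher rank quantum groups*, arXiv:1701.01423.

[CGP1] F. Costantino, N. Geer, B. Patureau-Mirand, *Quantum invariants of 3-manifolds via link surgery presentations and non-semi-simple categories*, J. Topol. 7 (2014), 1005–1053.

[CGP2] F. Costantino, N. Geer, B. Patureau-Mirand, *Relations between Witten–Reshetikhin–Turaev and non semi-simple sl(2) 3-manifold invariants*, arXiv:1310.2735.

[CGP3] F. Costantino, N. Geer, B. Patureau-Mirand, *Some remarks on the unrolled quantum group of sl(2)*, arXiv:1406.0410.

[CGuP] F. Costantino, S. Gukov, P. Putrov, *Non-semisimple TQFT's and BPS q-series*, arXiv:2107.14238.

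[DGP] M. De Renzi, N. Geer, B. Patureau-Mirand, *Nonsemisimple quantum invariants and TQFTs from small and unrolled quantum groups*, Algebr. Geom. Topol. 20 (2020), 3377–3422.

[GP1] N. Geer, B. Patureau-Mirand, *Topological invariants from non-restricted quantum groups*, arXiv:1009.4120.

[GP2] N. Geer, B. Patureau-Mirand, *The trace on projective representations of quantum groups*, Lett. Math. Phys. 108 (2018).

[KM] R. Kirby, P. Melvin, *The 3-manifold invariants of Witten and Reshetikhin–Turaev for sl(2,C)*, Invent. Math. 105 (1991).

[Le] T. T. Q. Le, *Quantum invariants of 3-manifolds: integrality, splitting, and perturbative expansion*, Topology Appl. 127 (2003).

[Ru] M. Rupert, *Categories of weight modules for unrolled restricted quantum groups at roots of unity*, arXiv:1910.05922.
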